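# Unknotted Lagrangian spheres and conifold transitions

Claude

*Autonomous unpublished manuscript*

## 1. Contractible spheres

A Lagrangian 3-sphere $L$ in a symplectic six-manifold $X$ has normal bundle $T^*L$. Identifying $L$ with the unit quaternions therefore gives it two framings, left- and right-invariant. Surgery on either, replacing $S^3\times D^3$ by $D^4\times S^2$, is a *conifold transition*: it collapses $L$ to a node and takes one of the two small resolutions. We write $C=\{0\}\times S^2$ for the exceptional sphere.

If disjoint Lagrangian spheres satisfy $\sum\lambda_i[L_i]=0$ with every $\lambda_i\neq0$, then the transition selected by the signs of the $\lambda_i$ is symplectic, and has $c_1=0$ if $X$ does. This is the theorem of [ST, §4], proved in [STY, Theorem 2.9].

Smith and Thomas [ST] wanted to use it to leave the Kähler category. They observed that a Lagrangian sphere bounding a smooth four-ball should give a transition violating the Hard Lefschetz theorem. Such *contractible* spheres exist in an exotic $\mathbb R^6$ [Mu], and they left open whether one can exist in any closed symplectic six-manifold.

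Corti and Smith [CS] later used Mori theory to show that a transition of $\mathbb P^1\times(\text{Enriques surface})$ is not deformation equivalent to a Kähler manifold. By Jiang [Ji], it is nevertheless diffeomorphic to one. Greer [Gr] answered another question of [ST] by finding Lagrangian spheres in rigid Calabi–Yau 3-folds; these spheres are homologically essential. We show that contractible spheres exist, in any number, in projective manifolds.

**Theorem 1.1.** *For every $n\ge1$ there is a smooth complete intersection 3-fold $X\subset\mathbb P^k\times\mathbb P^k$, with an integral Kähler form, containing $n$ Lagrangian spheres which bound disjoint smoothly embedded four-balls. All $2^n$ conifold transitions in these spheres are symplectic. They are the manifolds*
$$X\,\#\,j(S^2\times S^4)\,\#\,(n-j)\mathbb P^3,\qquad 0\le j\le n,$$
*and only the one with $j=0$ is homotopy equivalent to a compact Kähler manifold.*

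The exception is diffeomorphic to the blow-up of $X$ at $n$ points, so the choice of resolution matters. Contractible spheres also occur when $c_1=0$.

**Theorem 1.2.** *There is a closed simply connected symplectic six-manifold $X$, with $c_1=0$ and $b_2=1$, containing a Lagrangian sphere which bounds a smoothly embedded four-ball. One conifold transition is $X\#(S^2\times S^4)$, which is thus symplectic with $c_1=0$ and not homotopy Kähler.*

Failures of Hard Lefschetz [Go] and non-Kähler symplectic Calabi–Yaus [FP] are known from other constructions. What is new here is the spheres, and the fact that a single transition can destroy the Kähler homotopy type of a projective 3-fold.

Section 2 reduces unknotting to the vanishing of intersection numbers, and Section 3 prepares their computation for spheres invariant under a circle action. Section 4 makes them vanish in a Stein manifold, which Section 5 places in a projective one. Section 6 treats $c_1=0$.

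## 2. The cubic form

Let $L=L_1\cup\dots\cup L_n$ be a framed link of 3-spheres in an oriented six-manifold $X$. Let $Y$ be the result of surgery, which replaces a tubular neighbourhood $T$ by $T'$. Each $a\in H^2(X)$ has an image $a'$ under
$$H^2(X)\cong H^2(X,T)\cong H^2(Y,T')\to H^2(Y).$$
For closed $X$ this map preserves triple products and the pairing with $p_1$. The *radical* of a closed six-manifold consists of the $x\in H^2$ with $xyz=0$ for all $y,z\in H^2$. By Hard Lefschetz, the radical of a Kähler 3-fold is torsion.

**Proposition 2.1.** *Let $X$ be closed, simply connected and spin, with $H_2(X;\mathbb Z)$ free and with zero radical. Suppose the radical of $Y$ contains integral classes $D_1,\dots,D_n$ with $D_i\cdot C_j=\delta_{ij}$ and $p_1\cdot D_i=0$. Then $Y\cong X\#n(S^2\times S^4)$, and the $L_i$ bound disjoint smooth four-balls which induce the given framings.*

*Proof.* The $C_i$ have codimension four and complement $X\setminus L$. So $Y$ is simply connected and spin, and there is an exact sequence
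$$\textstyle\bigoplus\mathbb Z[C_i]\to H_2(Y)\to H_2(X)\to0.$$
The $D_i$ split the first map. Hence $Y$ has torsion-free homology and $H^2(Y)=H^2(X)'\oplus\bigoplus\mathbb ZD_i$. Since $\chi(Y)=\chi(X)+2n$, we have $b_3(Y)=b_3(X)$.

By Wall [Wa], a closed simply connected spin six-manifold with torsion-free homology is determined up to oriented diffeomorphism by $b_3$ and by $H^2$ with its cubic form and $p_1$. Thus $Y\cong X\#n(S^2\times S^4)$.

This diffeomorphism matches the radicals. Handle slides in $\natural\,n(S^2\times D^5)$ realise every change of basis of the radical, so we may assume that $D_i$ is dual to the sphere $\mathrm{pt}\times S^4$ in the $i$-th summand. Then $C_i$ is homotopic to the connected sum of $S^2\times\mathrm{pt}$ in that summand with a sphere in $X$. Homotopic embeddings of a surface in a six-manifold are isotopic. So $Y$ contains disjoint four-spheres, the $i$-th meeting $C_i$ transversely once and missing the other $C_j$.

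Arrange that each meets $T'$ in one fibre $D^4\times\mathrm{pt}$. Deleting this fibre leaves a four-ball in $X\setminus T$, which a radial collar joins to $L_i$. The collar points along a constant vector of the framing. Since $\pi_3(SO(2))=0$, the framing is that of the ball. ∎

## 3. Circle actions

Let $S^1=\mathbb R/\mathbb Z$ act on an oriented six-manifold $U$, freely away from some fixed surfaces with normal weights $(1,-1)$. The quotient $Q$ is a smooth five-manifold, since near a fixed point the projection $p:U\to Q$ is the product of $\mathbb R^2$ with the Hopf map $\mathbb C^2\to\mathbb R^3$.

Suppose $\mu$ fibres $Q$ over a circle or an interval, with fibres $\Gamma_\mu$. Let $R\subset\Gamma_{\mu_0}$ be an embedded sphere of square $-2$ over which $p$ is a circle bundle of Euler number $\pm1$. Then $L=p^{-1}(R)$ is a 3-sphere. The Lagrangian graph of the Hopf map [ALP], used in [ST], is the basic example.

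The normal bundle of $R$ in $Q$ is trivial, and $\pi_2(SO(3))=0$. So $L$ has an invariant framing, unique up to homotopy and reflection. Identify $L$ with the unit quaternions, with the circle acting on the right. If $L$ is Lagrangian for an invariant form, its right-invariant framing is $S^1$-invariant. In that case *the equivariant surgery $U'$ is a conifold transition*.

The action on $U'$ is of the same kind, with $C$ a new fixed surface. Its quotient $p:U'\to Q'$ is obtained from $Q$ by replacing $R\times D^3$ with $D^3\times S^2$.

**Lemma 3.1.** *Let $W$ be a 3-chain in $Q$ with boundary $\pm R$ modulo $\partial Q$. Suppose that near $\Gamma_{\mu_0}$ it is the sum of $b_-\times[\mu_0-\epsilon,\mu_0]$, of $b_+\times[\mu_0,\mu_0+\epsilon]$, and of a chain in $\Gamma_{\mu_0}$, where $b_\pm$ are 2-cycles with $b_-^2=b_+^2$. Then $W$ can be altered near $R$ to give a cycle $W'$ in $(Q',\partial Q')$ with $W'\cdot C=\pm1$.*

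*Proof.* Outside $R\times D^3$, the chain has boundary $\gamma=\pm[R\times\mathrm{pt}]+m[\mathrm{pt}\times S^2]$ on $R\times S^2$, for some integer $m$. Pushing $R$ into nearby fibres on either side gives disjoint sections $R_\pm$ of $R\times S^2$. Hence $[R_+]+[R_-]=2[R\times\mathrm{pt}]$. Since $[R]=\pm(b_+-b_-)$,
$$\pm2m=W\cdot(R_++R_-)=\pm(b_++b_-)\cdot R=\pm(b_+^2-b_-^2)=0.$$
So $\gamma$ can be capped by $D^3\times\mathrm{pt}$, which meets $C$ once. ∎

We compute $p_1$ with two formulae. If a closed oriented four-manifold $V$ in a six-manifold is dual to $D$, the signature theorem gives
$$p_1\cdot D=3\,\mathrm{sign}(V)+D^3.\tag{1}$$
If a circle acts on $V$, freely away from its fixed set, then
$$\mathrm{sign}(V)=\text{the sum of the squares of the fixed surfaces}.\tag{2}$$
This is the $G$-signature theorem [AS] for the element of order two, which acts trivially on cohomology.

## 4. The local model

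We take $R$ to run twice over an immersed sphere, with opposite orientations. A circle-valued moment map will keep the two sheets of $L$ apart. Inexact deformations also separate Lagrangian spheres in [KSW]. Standard facts about Stein manifolds are in [Fo]. We write $d^c\phi=-d\phi\circ J$.

**Lemma 4.1.** *There is a Stein surface $N$ with $c_1=0$, carrying an exact Kähler form $\omega_N$, a Lagrangian immersion $\iota:S^2\to N$, a holomorphic function $F$ with $0$ as a regular value, and a smooth map $h:N\to\mathbb R/\mathbb Z$, such that the following hold for a real lift $f$ of $h\circ\iota$.*

1. *$\iota$ has exactly three double points. They are transverse, with signs $+,+,-$, and the two values of $f$ at them differ by $1,1,2$ respectively.*
2. *$Z=F^{-1}(0)$ is a disjoint union of curves $Z_1,\dots,Z_4$, near each of which $h$ is constant. Each meets $\iota(S^2)$ transversely once. The signs are $+,+,-,-$, and the values of $f$ there are $\frac13,\frac13,\frac23,-\frac13$.*

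*Proof.* View $S^2$ as the real locus of an affine quadric. Choose ten disjoint holomorphic charts $z=x+iy$, centred on $S^2$, in which $S^2=\{y=0\}$. Choose $\rho_0\ge0$ vanishing exactly on $S^2$, with nondegenerate normal Hessian, and equal to $|y|^2$ in the charts. On a thin tube $\{\rho_0<\epsilon^2\}$ the form $dd^c\rho_0$ is Kähler and $S^2$ is Lagrangian.

Glue six of the charts in pairs by $z\mapsto iz$ on $\{|x|,|y|<\epsilon\}$. This preserves the form, and gives a Kähler plumbing $N_0$ retracting to an immersed Lagrangian sphere. The orientations of the charts can be chosen to give any signs to the double points. In the other four charts let $Z_j=\{z_1=\pm iz_2\}$; the two choices give the two intersection signs. Take a real function on the tube, constant on each chart with the required values. Modulo $\mathbb Z$ it descends to $h$.

To get a Stein neighbourhood we use a standard argument (cf. [Fo]). Let $\chi(x)$ equal $|x|^2$ near $0$, be positive elsewhere, and equal $1$ outside a small ball. Near the immersed sphere set $\rho=\chi(x)\chi(y)$ in the glued charts, and $\rho=\rho_0$ elsewhere. The Laplacian of $|x|^2|y|^2$ along any complex line is at least $2(|x|-|y|)^2$. So $\rho$ is plurisubharmonic near the double points, and strictly so near the other points of the sphere.

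Adding a small cut-off multiple of $|z|^2$ at the double points gives a strictly plurisubharmonic $\rho_1$ near the whole sphere. For small $c$, the neighbourhood $N=\{\rho<c\}$ has the strictly plurisubharmonic exhaustion $\rho_1-\log(c-\rho)$, so it is Stein.

Finally, $H^2(N_0;\mathbb Z)=\mathbb Z$ is detected by $\iota$, on which $[\omega_N]$, $c_1$ and $[Z]$ all vanish. In particular $\mathcal O(Z)$ is trivial on $N$, which gives $F$. ∎

Let $\tilde N\to N$ be the $\mathbb Z$-cover on which $h$ becomes real-valued, and let $g$ be the deck transformation with $h\circ g=h-1$. Lift $\iota$ so that $h$ restricts to $f$. The image is an embedded Lagrangian sphere $S$, with
$$S^2=-2,\qquad S\cdot gS=2,\qquad S\cdot g^2S=-1.$$
The spheres $S$ and $g^2S$ meet in exactly one point. Lagrangian surgery there [Po] gives an embedded Lagrangian sphere $R\subset\tilde N$. Since $R^2=-2$, its class is $[S]-[g^2S]$. Putting $b=[S]+[gS]$, we have
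$$[R]=b-gb,\qquad b^2=0.\tag{3}$$

Now consider the Stein 3-fold
$$U=\{uv=F\}\subset N\times\mathbb C^2,\qquad \mathrm{pr}:U\to N.$$
It has $c_1=0$. The circle acts on $(u,v)$ with weights $(1,-1)$ and generator $\xi$. The quotient is $Q=N\times\mathbb R$, with second coordinate $r=\pi(|u|^2-|v|^2)$.

The map $\mu=r+h:Q\to\mathbb R/\mathbb Z$ identifies $Q$ with $\tilde N\times\mathbb R$ modulo $(x,\mu)\sim(gx,\mu-1)$. Its fibres are copies of $\tilde N$. We place $R$ in $\Gamma_0$, which contains no fixed points. Define
$$\tau=\tfrac i2(du\wedge d\bar u+dv\wedge d\bar v)+\tfrac1{2\pi}dd^c(h\log|u|).$$
Away from $\mathrm{pr}^{-1}(Z)$, the last term is independent of the local lift of $h$, because $\log|u|$ is pluriharmonic. It vanishes where $h$ is locally constant, so it extends by zero over $\mathrm{pr}^{-1}(Z)$.

**Lemma 4.2.** *The closed invariant $(1,1)$-form $\tau$ has rational class, is positive on $\ker d\,\mathrm{pr}$, and satisfies $\iota_\xi\tau=-d\mu$. The Euler number of $p$ over $R$ is $\pm1$, and the reduction of $\tau$ to $\Gamma_0$ has integral zero on $R$.*

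*Proof.* The last term of $\tau$ vanishes on $\ker d\,\mathrm{pr}$, which gives positivity. That term equals
$$\tfrac1{2\pi}\,dh\wedge d\arg u+d\kappa,\qquad\kappa=\tfrac1{2\pi}\log|u|\,d^ch.$$
Here $\kappa$ is a global invariant one-form, zero near $\mathrm{pr}^{-1}(Z)$, with $\kappa(\xi)=0$. Hence $\iota_\xi\tau=-dr-dh$.

Since $3h=0$ near $Z$, the class of $\frac3{2\pi}dh\wedge d\arg u$ is the pull-back of the generator of $H^2(T^2,\{0\}\times S^1;\mathbb Z)$ by $(3h,\arg u/2\pi)$. So $3[\tau]$ is integral.

On $\Gamma_0$ we have $r=-h$. Above a point of $R$ lying over $Z$, we therefore have $u\ne0$ if $h<0$. If $h>0$, then $u=0$ and $\pi|v|^2=h$. The latter happens at just three points, all on $S$, with signs $+,+,-$ and $h=\frac13,\frac13,\frac23$. The weight-one function $u$ equals $F/v$ near these points, so the Euler number is $\pm(1+1-1)$.

Away from the three points, use the section on which $u$ is real and positive. There $\tau=d(\frac12|v|^2d\arg v+\kappa)$ and $\arg v=\arg F$. By Stokes' theorem the integral is $-(\frac13+\frac13-\frac23)=0$. ∎

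**Proposition 4.3.** *There is a Stein 3-fold $U_0$ with $c_1=0$, a Kähler form on it with rational class $\sigma$, and a Lagrangian sphere, one of whose conifold transitions carries a compactly supported integral class $D$ with*
$$D\cdot C=1,\qquad D^3=p_1\cdot D=\sigma'D^2=\sigma'^2D=0.$$

*Proof.* Perform the equivariant surgery on $L=p^{-1}(R)$. By (3), the chain $b\times[0,1]$ together with a chain in $\Gamma_0$ bounds $\pm R$ in $Q$. Lemma 3.1 applies with $b_+=b$ and $b_-=gb$. The resulting cycle is dual to a class $\delta\in H^2_c(Q';\mathbb Z)$, whose sign we choose so that $\delta\cdot C=1$. The restriction of $\delta$ to $\Gamma_{1/2}$ is dual to $\pm b$. Set $D=p^*\delta$.

Since $Q'$ has dimension five, $D^3=0$. Represent $\delta$ by a closed three-manifold transverse to the fixed surfaces. Its preimage is a closed four-manifold dual to $D$, with only isolated fixed points. Formulae (1) and (2) give $p_1\cdot D=0$.

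For the other products, we claim that
$$[\tau]'\cdot p^*\alpha=\pm\langle\alpha,[\Gamma_{1/2}]\rangle\qquad\text{for }\alpha\in H^4_c(Q';\mathbb R).\tag{4}$$
Subtract from $\tau$ the differential of an invariant cut-off primitive near $L$. The result vanishes near $L$, and extends by zero to represent $[\tau]'$. Its contraction with $\xi$ is $-d\mu'$, where $\mu'$ differs from $\mu$ by a real function supported near $R$. So $d\mu'$ is dual to $\Gamma_{1/2}$, and integrating along the orbits gives (4).

In particular $[\tau]'D^2=\pm b^2=0$.

Let $\zeta$ be a Chern form of $\mathcal O(Z_1)$, pulled back from $N$. Then $\zeta(R)=0$ and $\zeta(b)=2$. The first equality shows that $[\zeta]'$ is pulled back from $Q'$. Hence $[\zeta]'D^2=[\zeta]'^2D=0$, while (4) gives $[\tau]'[\zeta]'D=\pm2$. So $\sigma=[\tau+t\zeta]$ satisfies
$$\sigma'D^2=0,\qquad\sigma'^2D=[\tau]'^2D\pm4t.$$
Choose $t\in\mathbb Q$ to make the second number zero.

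Let $U_0\Subset U$ be a Stein domain containing the surgery region and the support of $D$. The form $\mathrm{pr}^*\omega_N$ is semipositive, and $\tau+t\zeta$ is positive on its kernel. So for large $K$,
$$\omega=K\,\mathrm{pr}^*\omega_N+\tau+t\zeta$$
is Kähler on $U_0$. It has class $\sigma$ and moment map $\mu$.

Its reduction to $\Gamma_0$ is $K(\omega_N+\eta/K)$, where $\eta$ is independent of $K$ and $\int_R\eta=0$ by Lemma 4.2. Thus $\eta$ is exact near $R$. For large $K$, Moser's argument gives a small perturbation of $R$ which is Lagrangian for the reduced form. Its preimage is a Lagrangian sphere, related to $L$ by a small equivariant isotopy. By Section 3, our surgery is one of its conifold transitions. ∎

## 5. The global model

We now kill the fundamental group and the unwanted part of $H^2$ by passing to a complete intersection. Algebraic approximation of Stein domains is studied in [DLS] and was used symplectically in [LM]; for extension of local Kähler forms see also [Sh]. We need control of the topology, so we give a direct argument.

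**Lemma 5.1.** *Let $U$ be a Stein 3-fold, possibly disconnected, with $c_1=0$ and a Kähler form $\omega$ of rational class $\sigma$. Let $U_1\Subset U$. Then there are a rational Kähler form $\Omega$ on some $P=\mathbb P^k\times\mathbb P^k$, a smooth spin 3-fold $X\subset P$ which is a complete intersection of very ample divisors, and a smooth embedding $j:U_1\to X$, such that $j^*H^2(X;\mathbb R)\subset\mathbb R\sigma$. Moreover $j^*\Omega$ may be taken arbitrarily $C^\infty$-close to $\omega$.*

*Proof.* Choose a holomorphic line bundle $\mathcal E$ with $c_1(\mathcal E)=m\sigma$ for some $m>0$. Cartan's theorems give finitely many sections $x_i$ of $\mathcal E$ and $y_i$ of $\mathcal E^{-1}$ with $\sum x_iy_i=1$. Let $(z_a)$ embed $U$ properly in an affine space, and put
$$e=\big([x_i:x_iz_a],[y_i:0]\big):U\to P.$$
Write $q$ for the standard pairing of the two sets of homogeneous coordinates. Then $e$ lands in the affine variety $P^0=\{q\ne0\}$. It is a proper embedding there, because each $z_a=\sum_i(x_iz_a)y_i$ comes from a regular function on $P^0$. We identify $U$ with its image. The two hyperplane classes restrict to $\pm m\sigma$.

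*The Kähler form.* Let $\alpha\geq0$ be the multiple of the first Fubini–Study form whose class restricts to $\sigma$. Since $U$ is Stein, $\omega=\alpha+dd^c\phi$ on $U$. Extend $\phi$ smoothly to $P^0$. A positive multiple $\rho$ of $-\log\|q\|$ exhausts $P^0$, and $dd^c\rho$ extends to an integral Kähler form $\omega_P$ on $P$.

Suppose $U_1\subset\{\rho\le c\}$, and work on $\{\rho\le c+3\}$. Let $\Psi=\sum|g_a|^2$, where the holomorphic functions $g_a$ generate the ideal of $U$ there. Consider
$$\Phi_1=\phi+B_1\Psi,\qquad\Phi_2=\log\Psi+\rho+B_2,\qquad\Phi_3=B_3(\rho-c-1).$$
For large $B_1$, the form $\alpha+dd^c\Phi_1$ is positive along $U$, hence on some $\{\Psi<2\epsilon\}$. For large $B_2$ we have $\Phi_2>\Phi_1+1$ on $\{\Psi\ge\epsilon\}$. So the regularised maximum $\Phi_{12}$ of these two functions is smooth, equals $\phi$ on $U$, and satisfies $\alpha+dd^c\Phi_{12}>0$.

For a large integer $B_3$, the regularised maximum $\Phi$ of $\Phi_{12}$ and $\Phi_3$ equals $\Phi_{12}$ where $\rho\le c$, and equals $\Phi_3$ where $\rho\ge c+2$. Thus $\alpha+dd^c\Phi$ extends by $\alpha+B_3\omega_P$ to a rational Kähler form $\Omega$ on $P$, with $\Omega|_{U_1}=\omega$.

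*The equations.* The canonical bundle of $P^0$ is trivial, so the normal bundle of $U$ has $c_1=0$. As $U$ is homotopy equivalent to a 3-complex, this bundle is topologically trivial. By the Oka–Grauert principle it is holomorphically trivial. Lifting a conormal frame gives $2k-3$ holomorphic functions on $P^0$ which vanish on $U$ and have independent differentials there.

Approximate these on a large compact set by regular functions $s_a/q^d$, where $s_a$ has bidegree $(d,d)$. By Bertini's theorem we may assume the $s_a$ cut out a smooth complete intersection $X$. Its canonical bundle is $\mathcal O(1,1)$ to the power $(2k-3)d-k-1$. We are free to increase $d$, so we can make $X$ spin.

The implicit function theorem gives $j:U_1\to X$ as close to $e$ as we wish. By the Lefschetz hyperplane theorem, $H^2(X)$ is generated by the hyperplane classes, which pull back to $\pm m\sigma$. ∎

*Proof of Theorem 1.1.* Apply Lemma 5.1 to $n$ disjoint copies of $U_0$, with $U_1$ containing the spheres and the supports of the classes $D$. Since $H^2(S^3)=0$, Moser's argument perturbs the images of the spheres to Lagrangian spheres in $(X,\Omega)$. Rescale $\Omega$ to be integral.

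Let $Y$ be the transition given at each sphere by Proposition 4.3, and extend the classes $D$ by zero to $D_1,\dots,D_n\in H^2(Y)$. They have disjoint supports, and every class on $X$ restricts to a multiple of $\sigma$ on $U_1$. So the $D_i$ lie in the radical and $p_1\cdot D_i=0$.

By Lefschetz, $X$ is simply connected with $H_2=\mathbb Z^2$. Being Kähler, it has zero radical. Proposition 2.1 now gives the balls, and shows that surgery with the chosen framing of any one sphere adds a summand $S^2\times S^4$.

The other framing differs from this one by the adjoint map $S^3\to SO(3)$. Using it adds instead the $S^2$-bundle over $S^4$ with that clutching function, which is the twistor space $\mathbb P^3$.

Each $[L_i]$ vanishes, so the theorem of [ST, STY] applies with every choice of signs. Finally, a summand $S^2\times S^4$ contributes a non-torsion class to the radical, which rules out a Kähler homotopy type. ∎

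## 6. A Calabi–Yau example

We join two blow-ups of $\mathbb P^1\times\mathbb P^2$ by a long neck with a circle action. Necks built from paths of forms on $T^4$ or a K3 surface appear in [Mc] and [To]. Matching Fano 3-folds along K3 surfaces by non-holomorphic maps is the idea of [Ko].

Let $\Gamma$ be the K3 manifold and $\Lambda=H^2(\Gamma;\mathbb Z)$. Let $\mathcal S$ be a connected component of the space of symplectic forms which are Kähler for some complex structure. We use three consequences of the Torelli theorems and Yau's theorem [AV], [Hu].

* $\mathcal S$ is open among closed forms. It contains a form in every class of positive square, unique up to isotopy.
* Given a K3 surface with a Kähler form, any isometry from its $H^2$ to $\Lambda$ respecting the orientations of positive 3-planes is induced by a symplectomorphism to some $(\Gamma,\omega)$ with $\omega\in\mathcal S$.
* Every positive 3-plane orthogonal to no $(-2)$-class is spanned by a hyperkähler triple in $\mathcal S$.

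**Lemma 6.1.** *Let $\omega\in\mathcal S$ and $A\in\Lambda$. If $A^2>0$ and $\omega(A)>0$, then $A$ is represented by a connected embedded symplectic surface. If $A^2=-2$ and $\omega(A)=0$, it is represented by a Lagrangian sphere. Any smooth path of classes of positive square lifts to $\mathcal S$, with any prescribed lifts of its ends.*

*Proof.* Take a generic positive 3-plane containing $[\omega]$. In the corresponding hyperkähler family, choose the complex structure whose Kähler form $\omega_I$ points along the projection of $A$ to this plane. Then $A$ has type $(1,1)$ and positive degree, and by genericity the Picard rank is one. So $A$ is represented by a smooth connected curve, rational if $A^2=-2$ [Hu].

The hyperkähler form in the class $[\omega]$ is $a\omega_I$ plus the real part of a holomorphic two-form, where $a$ is a positive multiple of $\omega(A)$. The curve is accordingly symplectic or Lagrangian for this form, which is isotopic to $\omega$.

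A path lifts locally by openness. Uniqueness up to isotopy lets us join the local lifts to each other and to the prescribed ends. ∎

The lattice $\Lambda$ contains three orthogonal hyperbolic planes. Take an isotropic basis $f,f'$ of the first with $f\cdot f'=-1$, a primitive $v$ in the second with $v^2=14$, and a primitive isotropic $v_0$ in the third. Put
$$l=-9f-3f'+2v-14v_0,\qquad l'=-3f-2f'+v,\qquad s=v_0-f.$$
Both $\Lambda_-=\langle f,l\rangle$ and $\Lambda_+=\langle f',l'\rangle$ are primitive, with Gram matrix $\left(\begin{smallmatrix}0&3\\3&2\end{smallmatrix}\right)$. This is the lattice of the two hyperplane classes on a smooth anticanonical K3 surface in $\mathbb P^1\times\mathbb P^2$.

Its primitive embedding in $\Lambda$ is unique up to isometry [Hu]. The orthogonal complement contains a hyperbolic plane, and negating that plane reverses the orientation of positive 3-planes. So we may regard $\Gamma$ as an anticanonical divisor in two copies $M_\pm$ of $\mathbb P^1\times\mathbb P^2$, with $H^2(M_\pm)=\Lambda_\pm$ and with Kähler forms restricting into $\mathcal S$.

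The anticanonical classes are $e_-=2f+3l$ and $e_+=2f'+3l'$. Set
$$w_\mu=17f+l+\mu s,\qquad A_-=e_--s,\qquad A_+=e_++s.$$
Then $w_0=17f+l$ is Kähler on $M_-$, and $w_{14}=f'+2l'$ is Kähler on $M_+$. Direct calculation gives
$$\begin{gathered}
w_\mu^2=104-6\mu,\qquad f\cdot w_\mu=3,\qquad f'\cdot w_\mu=\mu-8,\\
A_-^2=72,\qquad A_-\cdot w_0=168,\qquad A_-\cdot f=9,\\
A_+^2=46,\qquad A_+\cdot w_{14}=30,\qquad A_+\cdot f'=10.
\end{gathered}\tag{5}$$

*Proof of Theorem 1.2.* Represent $A_\pm$ by symplectic surfaces in $\Gamma\subset M_\pm$, using Lemma 6.1, and blow them up to get $\tilde M_\pm$. To the pulled-back Kähler form add $\epsilon$ times a fixed closed form in the class $e_\pm-[E]$, positive on the fibres of the exceptional divisor $E$. As in [ST, §2], the result is symplectic for small $\epsilon>0$.

The proper transform of $\Gamma$ is a copy of $\Gamma$, dual to $c_1$, with normal class $e_\pm-A_\pm=\mp s$. Its symplectic form lies in $\mathcal S$ by openness. It has class $w_\epsilon$ in $\tilde M_-$ and $w_{14-\epsilon}$ in $\tilde M_+$.

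Join these two forms by a path $\omega_\mu\in\mathcal S$ in the classes $w_\mu$. There is a circle bundle $B\to\Gamma$ with connections $\theta_\mu$ satisfying $d\theta_\mu=\partial_\mu\omega_\mu$, a form of class $s$. Then
$$\omega=\omega_\mu+d\mu\wedge\theta_\mu$$
is symplectic on the neck $B\times[\epsilon,14-\epsilon]$. Attach $X_\pm=\tilde M_\pm\setminus\Gamma$ to its ends by symplectic sum [Go], and call the result $X$.

*The topology of $X$.* A fibre of $E$ meets $\Gamma$ once. So $X_\pm$ and $X$ are simply connected, and $H_2(X_\pm)$ is the dual of $H^2(\tilde M_\pm)/[\Gamma]\cong\Lambda_\pm$. As $s$ is primitive, $H_1(B)=0$ and $H_2(B)$ is the dual of $\Lambda/s$.

By Mayer–Vietoris, $H_2(X)$ is the cokernel of the transpose of $\Lambda_-\oplus\Lambda_+\to\Lambda/s$. The image of this map is $\langle f,f',v,v_0\rangle/s$, a direct summand of rank three. Hence $H_2(X)=\mathbb Z$. The class $c_1(X)$ vanishes on $X_\pm$, whose homology generates $H_2(X)$, so $c_1(X)=0$.

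*The sphere.* The class $f+f'$ has square $-2$ and pairs with $w_\mu$ to give $\mu-5$. By Lemma 6.1 it contains a Lagrangian sphere $R\subset(\Gamma,\omega_5)$. Since $s\cdot R=1$, the preimage of $R$ is a Lagrangian 3-sphere $L\subset X$. Let $Y$ be its equivariant conifold transition.

Apply Lemma 3.1 with $b_-=f$ and $b_+=-f'$. We get a three-manifold $W'\subset Q'$ with $W'\cdot C=\pm1$. We may take its two boundary components to be the tori in which $\Gamma$ meets generic fibres $V_\pm$ of $\tilde M_\pm\to\mathbb P^1$. Joining $p^{-1}(W')$ to $V_-$ and to the oppositely oriented $\overline V_+$ gives a closed four-manifold $V\subset Y$. Its dual class $D$ has $D\cdot C=\pm1$.

*The intersection numbers.* The normal bundle of $V$ is trivial on the two ends and pulled back from $W'$ in the middle. So $D^2$ is dual to the preimage of a 1-cycle in $Q'$. Since $Q'$ is simply connected, $D^2=0$.

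Collapsing the boundary orbits of $p^{-1}(W')$ gives a closed $S^1$-manifold $V_0$, and $V$ is the fibre sum of $V_-$, $V_0$ and $\overline V_+$ along the two tori. Each $V_\pm$ is $\mathbb P^2$ blown up at its intersections with $A_\pm$, counted with sign. So by (5),
$$\mathrm{sign}(V_-)=1-9,\qquad\mathrm{sign}(V_+)=1-10.$$
The tori have square $s\cdot f=0$ in $V_-$ and $s\cdot f'=1$ in $\overline V_+$. Their squares in $V_0$ are therefore $0$ and $-1$, and (2) gives $\mathrm{sign}(V_0)=-1$. Hence $\mathrm{sign}(V)=-8-1+9=0$, and $p_1\cdot D=0$ by (1).

Finally, $[\omega]'^2D$ is the integral of $\omega^2$ over the corresponding four-chain in $X$ bounded by $L$. The part at level $\mu=5$ contributes nothing, as $\omega$ is pulled back from $\Gamma$ there. By (5), the other four pieces give
$$\big((1+3\epsilon)^2-9\epsilon^2\big)+2\int_\epsilon^5 3\,d\mu-2\int_5^{14-\epsilon}(\mu-8)\,d\mu-\big((2+3\epsilon)^2-10\epsilon^2\big)=0.$$
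Since $[\omega]$ spans $H^2(X;\mathbb R)$, the radical of $X$ is zero and $D$ lies in the radical of $Y$. Proposition 2.1 gives the ball and the diffeomorphism $Y\cong X\#(S^2\times S^4)$. By [STY], $Y$ is symplectic with $c_1=0$, and its radical rules out a Kähler homotopy type. ∎

We have not been able to combine the two theorems. The approximation in Section 5 gives no bound on the degrees, and we do not know whether the manifold $X$ of this section is Kähler.

**Question 6.2.** Does some projective Calabi–Yau 3-fold contain a contractible, or even a null-homologous, Lagrangian sphere?

## References

[ALP] M. Audin, F. Lalonde, L. Polterovich, Symplectic rigidity: Lagrangian submanifolds, in *Holomorphic curves in symplectic geometry*, Birkhäuser, 1994.

[AS] M. Atiyah, I. Singer, The index of elliptic operators III, *Ann. of Math.* 87 (1968).

[AV] E. Amerik, M. Verbitsky, Teichmüller space for hyperkähler and symplectic structures, *J. Geom. Phys.* 97 (2015).

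[CS] A. Corti, I. Smith, Conifold transitions and Mori theory, *Math. Res. Lett.* 12 (2005).

[DLS] J.-P. Demailly, L. Lempert, B. Shiffman, Algebraic approximations of holomorphic maps from Stein domains to projective manifolds, *Duke Math. J.* 76 (1994).

[Fo] F. Forstnerič, *Stein manifolds and holomorphic mappings*, 2nd ed., Springer, 2017.

[FP] J. Fine, D. Panov, Hyperbolic geometry and non-Kähler manifolds with trivial canonical bundle, *Geom. Topol.* 14 (2010).

[Go] R. Gompf, A new construction of symplectic manifolds, *Ann. of Math.* 142 (1995).

[Gr] F. Greer, A Lagrangian sphere which is not a vanishing cycle, arXiv:1812.00489.

[Hu] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.

[Ji] Y. Jiang, Topology of certain symplectic conifold transitions of $\mathbb{CP}^1$-bundles, arXiv:1502.02447.

[Ko] A. Kovalev, Twisted connected sums and special Riemannian holonomy, *J. reine angew. Math.* 565 (2003).

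[KSW] A. Keating, I. Smith, M. Wemyss, Splitting symplectic monodromy, arXiv:2601.20438.

[LM] P. Lisca, G. Matić, Tight contact structures and Seiberg–Witten invariants, *Invent. Math.* 129 (1997).

[Mc] D. McDuff, The moment map for circle actions on symplectic manifolds, *J. Geom. Phys.* 5 (1988).

[Mu] M.-P. Muller, Une structure symplectique sur $\mathbb R^6$ avec une sphère lagrangienne plongée et un champ de Liouville complet, *Comment. Math. Helv.* 65 (1990).

[Po] L. Polterovich, The surgery of Lagrange submanifolds, *Geom. Funct. Anal.* 1 (1991).

[Sh] R. Shafikov, On the Hodge extension of local Kähler forms, arXiv:2610.38055.

[ST] I. Smith, R. Thomas, Symplectic surgeries from singularities, arXiv:math/0212213.

[STY] I. Smith, R. Thomas, S.-T. Yau, Symplectic conifold transitions, *J. Differential Geom.* 62 (2002).

[To] S. Tolman, Non-Hamiltonian actions with isolated fixed points, *Invent. Math.* 210 (2017).

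[Wa] C. T. C. Wall, Classification problems in differential topology V: on certain 6-manifolds, *Invent. Math.* 1 (1966).
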